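\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Gl}{\mathcal{G}_2}
\newcommand{\Reg}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\op}{Op}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of propagation for singular potentials]{A short proof of propagation of defect measures across a conormal singularity of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of the theorem of Galkowski and Wunsch that defect measures for $-h^2\Delta_g+V$ pass without reflection through a hypersurface at which $V$ is conormal and only absolutely continuous, provided the crossing is transverse. The rough potential is handled with one energy identity and a commutator bound for convolutions. We do not factor the operator, and we need no pseudodifferential calculus with rough symbols. We also recover their results at glancing points, with one continuous normal derivative in place of two integrable ones.
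\end{abstract}
\maketitle

\section{Introduction}

Consider the operator
$$
P=-h^2\Delta_g+V
$$
on a smooth Riemannian manifold $(M,g)$ of dimension $n$, where $V$ is real and continuous, but singular along a smooth hypersurface $Y$. Write $p=|\zeta|_g^2+V$ for its symbol and $\Sigma=\{p=0\}$. Throughout, $u=u_h$ is a sequence, with $h\to0$, such that
\begin{equation}\label{e:quasi}
\|Pu\|_{L^2}=o(h),\qquad \|u\|_{L^2}\leq C,
\end{equation}
and $\mu$ is its defect measure: $\langle \op(a)u,u\rangle\to\mu(a)$ for every $a\in C_c^\infty(T^*M)$. For smooth $V$, it is classical that $\mu$ lives on $\Sigma$ and is preserved by the flow of the Hamilton vector field $H_p$. Galkowski and Wunsch~\cite{GW} extended this to the following potentials, and our purpose is to give a simpler proof of their result.

\begin{definition}
The space $IW^{k,1}(Y)$ consists of the functions that remain in $W^{k,1}$ after applying any number of smooth vector fields tangent to $Y$.
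\end{definition}

Let $f$ be a defining function of $Y$, lifted to $T^*M$. The hyperbolic set and the set of simply glancing points are
$$
\Hyp=\Sigma\setminus\{f=H_pf=0\},\qquad \Gl=\Sigma\cap\{f=H_pf=0,\ H_p^2f\neq0\}.
$$
A \emph{bicharacteristic} is a locally absolutely continuous curve in $\Sigma$ that solves Hamilton's equations almost everywhere. The next three theorems are due to~\cite{GW}. The first defines the flow $\varphi_t$, and the second is the main theorem.

\begin{theorem}\label{t:flow}
For $V\in IW^{1,1}(Y)$, each point of $\Hyp$ lies on exactly one maximal bicharacteristic in $\Hyp$. For $V\in IW^{2,1}(Y)$, the same holds with $\Hyp\cup\Gl$ in place of $\Hyp$.
\end{theorem}

\begin{theorem}\label{t:main}
Let $V\in IW^{1,1}(Y)$. Then $\supp\mu\subset\Sigma$. If $B\subset\Sigma$ is Borel and $\varphi_t(\rho)$ is defined and lies in $\Hyp$ for all $\rho\in B$ and $0\le t\le T$, then
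$$
\mu(\varphi_T(B))=\mu(B).
$$
\end{theorem}

In~\cite[Theorem 1.3]{GW} the assumption is that $|f|+|H_pf|$ has a positive lower bound along these trajectories, which implies ours.

\begin{theorem}\label{t:gl}
If $V\in C^1(M)$, then $\supp\mu\subset\Sigma$ and $\mu(H_pa)=0$ for all $a\in C_c^\infty(T^*M)$. If $V\in IW^{2,1}(Y)$, then Theorem~\ref{t:main} holds with $\Hyp\cup\Gl$ in place of $\Hyp$.
\end{theorem}

As in~\cite{GW}, the proofs need much less than conormality. In Fermi coordinates $z=(x,y)$, where $x$ is the signed distance to $Y$, and with dual variables $\zeta=(\xi,\eta)$, we have
$$
p=\xi^2-r(x,y,\eta),\qquad r=-V-g^{ij}(x,y)\eta_i\eta_j .
$$
We consider three types of points $\rho\in\Sigma$. The conditions on $V$ are imposed only near the base point of $\rho$, which need not lie on $Y$.
\begin{itemize}
\item[(S)] $V$ is smooth.
\item[(H)] $V\in W^{1,1}(\RR_x;C^2_y)$ and $\xi(\rho)\neq0$.
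\item[(G)] $V\in C^1(\RR_x;C^2_y)$, $\xi(\rho)=0$, and $\pa_xr(\rho)\neq0$.
\end{itemize}
The points of these types form an open subset $\Reg$ of $\Sigma$.

\begin{theorem}\label{t:local}
Each point of $\Reg$ lies on exactly one maximal bicharacteristic in $\Reg$, and the resulting flow is continuous. If $B$ is Borel and the trajectories from $B$ stay in $\Reg$ for $0\le t\le T$, then $\mu(\varphi_T(B))=\mu(B)$.
\end{theorem}

This includes the versions for $V\in W^{k,1}(\RR_x;C_y^\infty)$, $k=1,2$, given in~\cite{GW}. Such a potential can be singular on any level set of $x$, and transversality and glancing must then refer to those level sets too. Otherwise there is no flow: for $n=1$ and $V=-|x-x_0|^{3/2}$, both $x=x_0$ and $x=x_0+(t/2)^4$ are trajectories.

The idea of the proof is to eliminate $\xi$. Near a point of type (H), $\Sigma$ is one of the two sheets $\xi=\pm\sqrt r$, so $(x,y,\eta)$ are coordinates on it. The only discontinuous coefficient of $H_p$ is that of $\pa_\xi$, and it is invisible in these coordinates; in fact the flow becomes $C^1$. We therefore test $\mu$ only against symbols $\theta(\xi)a(x,y,\eta)$, where $\theta$ is $1$ near one sheet and $0$ near the other. Then $\pa_xV$ never has to be integrated against $\mu$. It enters only in the error made by mollifying $V$, which an energy estimate controls.

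The paper is arranged as follows. Section~\ref{s:conormal} reduces the conormal hypotheses to the local ones, and Section~\ref{s:flow} constructs the flow. Section~\ref{s:prelim} recalls what we use from the smooth semiclassical calculus, Section~\ref{s:est} contains the two estimates, and Section~\ref{s:hyp} proves Theorem~\ref{t:main}. Sections~\ref{s:glflow} and~\ref{s:C1} concern glancing points and are not needed for that theorem.

The closest earlier work is~\cite{GW}, and we keep three of its ideas: parametrizing trajectories by $x$, pairing an $L^\infty_xL^2_y$ bound with the integrability of $\pa_xV$, and mollifying the potential inside a commutator, as is done there for $V\in C^1$. The hyperbolic argument of~\cite[Sections 4--7]{GW} conjugates $P$, factors it in two ways in a tangential calculus with $W^{1,1}$ coefficients, and estimates the coupled first order equations. It then extends the convergence to $\mu$ to symbols that are $L^1$ in $x$, treats symbols $a_0+a_1\xi$, and reduces general symbols to these by division by $p$. None of these steps is needed here, nor is Carath\'eodory's theory of differential equations. The passage from $\mu(H_pa)=0$ to invariance, left implicit in~\cite{GW}, becomes the usual one because our flow is $C^1$.

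Our two estimates are of familiar kinds. The energy in Lemma~\ref{l:energy} is the analogue of the spherical energy of Cardoso--Vodev~\cite{CV} and Datchev~\cite{Da}, and of the sidewise energy for one-dimensional waves (see~\cite{FZ}). Lemma~\ref{l:comm} is a version of Friedrichs' commutator lemma~\cite{Fr}. For transport equations with $C^1$ coefficients, see~\cite{LP,BDL}. The balance of fluxes in Section~\ref{s:C1} is modeled on the jump formula for measures at a boundary~\cite{GL}. Finer results on the size of the reflected wave, under stronger hypotheses, are in~\cite{dHUV,GaW}.

\section{Conormal potentials}\label{s:conormal}

\begin{lemma}\label{l:conormal}
If $V\in IW^{1,1}(Y)$, then $V$ is continuous and every point of $\Hyp$ has type \textup{(S)} or \textup{(H)}. If $V\in IW^{2,1}(Y)$, then every point of $\Gl$ has type \textup{(G)}.
\end{lemma}
\begin{proof}
Let $V\in IW^{k,1}(Y)$. Away from $Y$, all derivatives of $V$ are locally integrable, so $V$ is smooth. Near $Y$, the fields $\pa_{y_j}$ are tangent to $Y$, so locally $V\in W^{k,1}(\RR_x;W_y^{N,1})$ for every $N$. Sobolev embedding in $y$ gives
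$$
V\in W^{k,1}(\RR_x;C^2_y)\subset C^{k-1}(\RR_x;C^2_y).
$$
It remains to take $f=x$, for which $H_pf=2\xi$ and, when $k=2$, $H_p^2f=2\pa_xr$.
\end{proof}

\section{The bicharacteristic flow}\label{s:flow}

Put $\omega=(y,\eta)$ and $G=(-\pa_\eta r,\pa_yr)$. Hamilton's equations are
\begin{equation}\label{e:ham}
\dot x=2\xi,\qquad \dot\omega=G(x,\omega),\qquad \dot\xi=\pa_xr(x,\omega).
\end{equation}
Translating the coordinates, changing $y$ linearly, and replacing $x$ by $-x$ all preserve the form of $p$. We do these freely.

\subsection{The flow at hyperbolic points}

Let $\rho_0=(0,0,\xi_0,\eta_0)$ have type (H), with $\xi_0>0$. Near $\rho_0$, we identify $\Sigma=\{\xi=\sqrt r\}$ with an open set in $(x,\omega)$-space, and we introduce there the continuous vector field
\begin{equation}\label{e:L}
L=2\sqrt r\,\pa_x+G\cdot\pa_\omega .
\end{equation}

\begin{lemma}\label{l:hypflow}
Near $\rho_0$, the bicharacteristics are exactly the integral curves of $L$, and there is a $C^1$ change of coordinates $(x,\omega)\mapsto(t,\sigma)$ that takes $L$ to $\pa_t$.
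\end{lemma}
\begin{proof}
With $x$ as parameter, the integral curves of $L$ are the solutions of
\begin{equation}\label{e:xode}
\frac{d\omega}{dx}=\frac{G}{2\sqrt r},\qquad \frac{dt}{dx}=\frac1{2\sqrt r}.
\end{equation}
The right-hand sides and their first derivatives in $\omega$ are continuous. By the classical theorem on dependence on initial data \cite[Chapter V, Theorem 3.1]{Ha}, the solution with $(\omega,t)=(\sigma,0)$ at $x=0$ is therefore unique and $C^1$ in $(x,\sigma)$. Both $(x,\sigma)\mapsto(x,\omega)$ and $(x,\sigma)\mapsto(t,\sigma)$ have invertible differentials at $x=0$. This gives the coordinates.

A bicharacteristic is an integral curve of $L$ by the first two equations in~\eqref{e:ham}. For the converse we check the third. The map $x\mapsto r(x,\cdot)$ is locally the integral of an $L^1$ function with values in $C^2_\omega$, and a solution $\omega(x)$ of~\eqref{e:xode} is $C^1$. Varying one argument at a time, we see that $r(x,\omega(x))$ is absolutely continuous and obeys the chain rule almost everywhere. Since $G\cdot\pa_\omega r=0$, its derivative is $\pa_xr$. Hence $\xi=\sqrt r$ satisfies $\dot\xi=\dot x\,\pa_xr/(2\sqrt r)=\pa_xr$ almost everywhere.
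\end{proof}

\subsection{The flow at glancing points}\label{s:glflow}

\begin{lemma}\label{l:glflow}
Near a point of type \textup{(G)}, bicharacteristics exist, are unique, and depend continuously on their initial points.
\end{lemma}
\begin{proof}
We may assume that $\pa_xr\geq c>0$ nearby. As $p\in C^1$, solutions of~\eqref{e:ham} exist for a uniform time by Peano's theorem, and they conserve $p$. Continuous dependence will follow from uniqueness and the Arzel\`a--Ascoli theorem. Lemma~\ref{l:hypflow} gives uniqueness where $\xi\ne0$.

So consider two solutions that start at the same point, with $\xi=0$ and, after translation, $x=0$. For small $t>0$ both have $\xi>0$, and we parametrize them by $x\in[0,\delta]$. For $j=1,2$,
$$
\xi_j(x)^2=\int_0^x\pa_xr(s,\omega_j(s))\,ds,\qquad
\omega_j(x)=\omega(0)+\int_0^x\frac{G(s,\omega_j(s))}{2\xi_j(s)}\,ds.
$$
Let $D=\sup_{[0,\delta]}|\omega_1-\omega_2|$. Both $\pa_xr$ and $G$ are bounded and Lipschitz in $\omega$. The first formula gives $\xi_j\geq\sqrt{cx}$ and $|\xi_1^2-\xi_2^2|\leq CxD$, so that $|\xi_1^{-1}-\xi_2^{-1}|\leq Cx^{-1/2}D$. The second then gives $D\leq C\sqrt\delta\,D$. For small $\delta$ we conclude that $\omega_1=\omega_2$. Thus $\xi_1=\xi_2$, and the times $t_j(x)=\int_0^x(2\xi_j)^{-1}ds$ agree. For $t<0$ we again have $x>0$, and the same argument applies with $\xi_j\le-\sqrt{cx}$.
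\end{proof}

These lemmas and the smooth theory prove the first assertion of Theorem~\ref{t:local}, and with Lemma~\ref{l:conormal} they prove Theorem~\ref{t:flow}. As for any continuous local flow, each $\varphi_t$ is a homeomorphism between open subsets of $\Sigma$.

\section{Semiclassical preliminaries}\label{s:prelim}

By~\eqref{e:quasi}, $h^2\Delta_gu$ is bounded in $L^2_{\mathrm{loc}}$. Interior elliptic regularity gives
\begin{equation}\label{e:H2}
\|(h\pa)^\alpha(\chi u)\|_{L^2}\leq C,\qquad|\alpha|\leq2,
\end{equation}
for every coordinate patch $U$ and $\chi\in C_c^\infty(U)$.

We use only \emph{product symbols} $b=\chi(z)\beta(\zeta)$, with $\chi\in C_c^\infty(U)$ and $\beta\in C_c^\infty(\RR^n)$. Note that, for any open subsets $U,U'$ of Euclidean spaces,
\begin{equation}\label{e:dense}
C_c^\infty(U)\otimes C_c^\infty(U')\ \text{ is dense in }\ C_c^1(U\times U').
\end{equation}
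Indeed, one approximates in $C^1$ by polynomials and multiplies by a fixed product of cutoffs.

\begin{lemma}\label{l:basic}
We have $\supp\mu\subset\Sigma$. Moreover, for each product symbol $b=\chi\beta$ there is $\chi_1\in C_c^\infty(U)$ with the following property. If $\tilde V\in C^\infty(U)$, $\tilde p=|\zeta|_g^2+\tilde V$, and $W=V-\tilde V$, then
\begin{equation}\label{e:basic}
|\mu(H_{\tilde p}b)|=\lim_{h\to0}h^{-1}\big|\langle[W,\beta(hD)]\chi u,\chi_1u\rangle_{L^2(\RR^n)}\big|.
\end{equation}
\end{lemma}
\begin{proof}
Take a real $\tilde\chi\in C_c^\infty(U)$ equal to $1$ on $\supp\chi$, and put $A=\tilde\chi\beta(hD)\chi$. The operator $\tilde P=P-W$ has smooth coefficients. The standard formulas for the symbols of products and commutators \cite[Chapters 4 and 14]{Zw} give
$$
\langle A\tilde Pu,u\rangle\to\mu(b\tilde p),\qquad
ih^{-1}\langle[\tilde P,A]u,u\rangle\to\mu(H_{\tilde p}b).
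$$
The first limit and~\eqref{e:quasi} show that $|\mu(b\tilde p)|\leq C\|\chi W\|_{L^\infty}$. Letting $\tilde V\to V$ locally uniformly, we get $\mu(bp)=0$ for all product symbols, so $\supp\mu\subset\Sigma$. Next,
$$
\langle[P,A]u,u\rangle=\langle Au,Pu\rangle-\langle APu,u\rangle=o(h).
$$
Since $[P,A]-[\tilde P,A]=\tilde\chi[W,\beta(hD)]\chi$, the second limit gives~\eqref{e:basic} with $\chi_1=\tilde\chi\sqrt{\det g}$.
\end{proof}

\section{Two estimates}\label{s:est}

\subsection{Commutator estimates}

\begin{lemma}\label{l:comm}
Let $\beta(\zeta)$, $\psi(\eta)$, $\theta(\xi)$ be smooth and compactly supported. There is $C>0$ such that, for all bounded continuous $W$ on $\RR^n$ and $v,v_1\in L^2(\RR^n)$,
\begin{align}
\|[W,\beta(hD)]\|_{L^2\to L^2}&\leq Ch\|\pa_zW\|_{L^\infty},\label{e:c0}\\
\|[W,\psi(hD_y)]\|_{L^2\to L^2}&\leq Ch\|\pa_yW\|_{L^\infty},\label{e:c1}\\
|\langle[W,\theta(hD_x)]v,v_1\rangle|&\leq Ch\|\pa_xW\|_{L^1_xL^\infty_y}\|v\|_{L^\infty_xL^2_y}\|v_1\|_{L^\infty_xL^2_y}.\label{e:c2}
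\end{align}
\end{lemma}
\begin{proof}
The inverse Fourier transform $k$ of $\beta$ is a Schwartz function, and
$$
[W,\beta(hD)]v(z)=\int k(s)\big(W(z)-W(z-hs)\big)v(z-hs)\,ds.
$$
The difference is at most $h|s|\|\pa_zW\|_{L^\infty}$, which gives~\eqref{e:c0}. The same formula in $y$ alone gives~\eqref{e:c1}. In $x$ alone it gives~\eqref{e:c2}, by Cauchy--Schwarz in $y$ and
\[
\int\|W(x,\cdot)-W(x-hs,\cdot)\|_{L^\infty_y}\,dx\leq h|s|\,\|\pa_xW\|_{L^1_xL^\infty_y}.\qedhere
\]
\end{proof}

\subsection{An $L^\infty L^2$ estimate}\label{s:energy}

Fix $\rho_0=(0,0,\xi_0,\eta_0)$ of type (H), with $\xi_0>0$ and $g^{ij}(0)=\delta^{ij}$. Since $V(0)+|\eta_0|^2=-\xi_0^2<0$, there are $\lambda>|\eta_0|$, $\kappa>1$, and $c>0$ such that, for $z$ near $0$,
\begin{equation}\label{e:pos}
g^{ij}(z)\eta_i\eta_j\leq\kappa|\eta|^2,\qquad V(z)+\kappa\lambda^2\leq-c^2.
\end{equation}
We extend the coefficients to $\RR^n$ as $\chi_0V+(1-\chi_0)V(0)$ and $\chi_0g^{ij}+(1-\chi_0)\delta^{ij}$, keeping the same names. Here $0\le\chi_0\le1$ is a smooth cutoff with small support, equal to $1$ on a neighborhood $U$ of $0$. Nothing changes over $U$. Now~\eqref{e:pos} holds on all of $\RR^n$, the function $\pa_yV$ is continuous with compact support, and
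$$
m(x):=\|\pa_xV(x,\cdot)\|_{L^\infty_y}\in L^1(\RR).
$$

\begin{lemma}\label{l:energy}
If $\chi\in C_c^\infty(U)$ and $\psi\in C_c^\infty(\{|\eta|<\lambda\})$, then $v=\psi(hD_y)\chi u$ is bounded in $L^\infty_xL^2_y$ as $h\to0$.
\end{lemma}
\begin{proof}
Let $Q=hD_{y_i}g^{ij}hD_{y_j}$ and $P_0=-h^2\pa_x^2+Q+V$. Over $U$, each of $P-P_0$ and $[P,\chi]$ is $h$ times a first order operator in $h\pa$ with smooth coefficients. Thus $P_0\chi u=O(h)_{L^2}$ by~\eqref{e:quasi} and~\eqref{e:H2}. The multiplier $\psi(hD_y)$ commutes with derivatives, and by~\eqref{e:c1} its commutators with the coefficients of $P_0$ are $O(h)$. Using~\eqref{e:H2} again, we find
$$
F:=P_0v=O(h)_{L^2}.
$$

With norms and inner products taken in $L^2_y$, define
$$
E(x)=\|h\pa_xv\|^2-\langle(Q+V)v,v\rangle .
$$
By Plancherel's theorem $\|h\pa_yv\|\leq\lambda\|v\|$, so~\eqref{e:pos} gives
$$
E\geq\|h\pa_xv\|^2+c^2\|v\|^2.
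$$
Since $v\in H^2(\RR_x;H^N_y)$ for every $N$, the function $E$ is absolutely continuous, and almost everywhere
$$
E'=-2\Re\langle F,\pa_xv\rangle-\langle(\pa_xQ+\pa_xV)v,v\rangle
\leq h^{-2}\|F\|^2+C(1+m)E .
$$
As $E$ vanishes outside a fixed bounded interval, Gr\"onwall's inequality yields
\[
c^2\|v\|^2_{L^\infty_xL^2_y}\le\sup E\leq Ch^{-2}\|F\|_{L^2(\RR^n)}^2\leq C.\qedhere
\]
\end{proof}

\section{Defect measures in the hyperbolic set}\label{s:hyp}

We keep the notation of Section~\ref{s:energy}. On $\Omega=U\times\{|\eta|<\lambda\}$ we have $r\geq c^2$, so the part of $\Sigma$ over $\Omega$ consists of two separated sheets $\xi=\pm\sqrt r$. Let $\nu$ be the restriction of $\mu$ to the upper sheet, viewed as a measure on $\Omega$, and let $L$ be as in~\eqref{e:L}.

\begin{lemma}\label{l:transport}
We have $\nu(La)=0$ for all $a\in C_c^1(\Omega)$.
\end{lemma}
\begin{proof}
Since $L$ is continuous, by~\eqref{e:dense} we may take $a=\chi(z)\psi(\eta)$ with smooth factors. Choose $\theta\in C_c^\infty((0,\infty))$ equal to $1$ near $[c,\sup_\Omega\sqrt r]$, and put
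$$
\beta(\zeta)=\theta(\xi)\psi(\eta),\qquad b=\chi\beta=\theta a.
$$
Let $V_\e$ be the standard mollification of $V$, and set $p_\e=|\zeta|_g^2+V_\e$ and $W=V-V_\e$. Then
\begin{equation}\label{e:small}
\|\pa_yW\|_{L^\infty}+\|\pa_xW\|_{L^1_xL^\infty_y}\to0\qquad\text{as }\e\to0,
\end{equation}
because translations act continuously on $C_0(\RR^n)$ and on $L^1(\RR;C_0(\RR^{n-1}))$.

The function $\theta$ is $1$ near the upper sheet and $0$ near the lower one. Hence $H_{p_\e}b$ vanishes on the lower sheet and equals $La+\pa_yW\cdot\pa_\eta a$ on the upper one. Since $\supp\mu\subset\Sigma$, it follows that
$$
\mu(H_{p_\e}b)\to\nu(La)\qquad\text{as }\e\to0.
$$

To see that this limit is zero, take a real $\psi_1\in C_c^\infty(\{|\eta|<\lambda\})$ equal to $1$ on $\supp\psi$, and write $\Theta=\theta(hD_x)$, $\Psi=\psi(hD_y)$, $\Psi_1=\psi_1(hD_y)$. Then $\beta(hD)=\Psi_1\Theta\Psi$, and
$$
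[W,\beta(hD)]=[W,\Psi_1]\Theta\Psi+\Psi_1\Theta[W,\Psi]+\Psi_1[W,\Theta]\Psi .
$$
Insert this in~\eqref{e:basic}. The first two terms are estimated by~\eqref{e:c1}. The third contributes $\langle[W,\Theta]\Psi\chi u,\Psi_1\chi_1u\rangle$. This is estimated by~\eqref{e:c2}, since $\Psi\chi u$ and $\Psi_1\chi_1u$ are bounded in $L^\infty_xL^2_y$ by Lemma~\ref{l:energy}. Altogether,
$$
|\mu(H_{p_\e}b)|\leq C\big(\|\pa_yW\|_{L^\infty}+\|\pa_xW\|_{L^1_xL^\infty_y}\big)
$$
with $C$ independent of $\e$, and~\eqref{e:small} finishes the proof.
\end{proof}

Call $\mu$ \emph{locally invariant} at $\rho$ if there are a neighborhood $N$ of $\rho$ in $\Sigma$ and $\delta>0$ such that $\mu(\varphi_t(B))=\mu(B)$ for all Borel $B\subset N$ and $|t|<\delta$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The statement about the support is in Lemma~\ref{l:basic}.

Let $\rho_0$ have type (H), and let $a\in C_c^1(\Omega)$ be supported close to $\rho_0$. By Lemma~\ref{l:hypflow}, the flow there is a translation in $C^1$ coordinates. So for small $t$ we have $a\circ\varphi_t\in C_c^1(\Omega)$, and Lemma~\ref{l:transport} gives
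$$
\frac{d}{dt}\nu(a\circ\varphi_t)=\nu\big(L(a\circ\varphi_t)\big)=0 .
$$
Thus $\mu$ is locally invariant at $\rho_0$. Near a point of type (S), \eqref{e:basic} with $W=0$ and~\eqref{e:dense} give $\mu(H_pb)=0$ for all test functions $b$, and the same computation applies with $\mu$ and $H_p$. By Lemma~\ref{l:conormal}, $\mu$ is locally invariant at every point of $\Hyp$.

Now let $\rho\in B$. Cover its trajectory over $[0,T]$ by finitely many of the neighborhoods $N$, and take an integer $k$ with $T/k$ smaller than each of the corresponding $\delta$. By continuity, $\varphi_T=(\varphi_{T/k})^k$ preserves the measure of all Borel subsets of some neighborhood of $\rho$. Countably many such neighborhoods cover $B$. Split $B$ into disjoint Borel pieces, each contained in one of them. Their images under $\varphi_T$ are disjoint, and summing gives $\mu(\varphi_T(B))=\mu(B)$.
\end{proof}

\section{Propagation for $C^1$ potentials and at glancing points}\label{s:C1}

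\begin{lemma}\label{l:C1}
If $V$ is $C^1$ on an open set $U\subset M$, then $\mu(H_pb)=0$ for all $b\in C_c^\infty(T^*U)$.
\end{lemma}
\begin{proof}
This is the argument of~\cite[Section 8]{GW}. By a partition of unity and~\eqref{e:dense}, we may assume that $U$ is a coordinate patch and $b$ is a product symbol. Shrinking $U$, we extend $V$ to a function in $C^1_c(\RR^n)$ and mollify it. By~\eqref{e:basic} and~\eqref{e:c0},
$$
|\mu(H_{p_\e}b)|\leq C\|\pa_z(V-V_\e)\|_{L^\infty}\to0,
$$
while $H_{p_\e}b\to H_pb$ uniformly.
\end{proof}

\begin{lemma}\label{l:glinv}
The measure $\mu$ is locally invariant at every point $\rho_0$ of type \textup{(G)}.
\end{lemma}
\begin{proof}
We may assume that $\dot\xi=\pa_xr\geq c>0$ near $\rho_0$. Each nearby trajectory then crosses $\{\xi=0\}$ exactly once, at a time that depends continuously on its initial point. So $(t,\sigma)\mapsto\varphi_t(\sigma)$ is a homeomorphism from $(-\delta,\delta)\times S$ onto $O\cap\Sigma$, where $S$ is a small open neighborhood of $\rho_0$ in $\Sigma\cap\{\xi=0\}$ and $O$ is open in $T^*M$.

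The points with $t\neq0$ have type (H). By Section~\ref{s:hyp}, $\mu$ is invariant under translations in $t$ within each half $\{\pm t>0\}$. It therefore equals $dt\otimes\nu_\pm$ there, for some Radon measures $\nu_\pm$ on $S$. Let $\mu_0$ be the restriction of $\mu$ to $S$. For $b\in C_c^\infty(O)$, Lemma~\ref{l:C1} and integration in $t$ give
$$
0=\mu(H_pb)=\nu_-(b)-\nu_+(b)+\mu_0(H_pb).
$$
Replacing $b$ by $\xi b$, we get $\mu_0(b\,\pa_xr)=0$ for all $b$, so $\mu_0=0$. The identity now says that $\nu_+=\nu_-$. Hence $\mu=dt\otimes\nu_+$ on all of $(-\delta,\delta)\times S$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:gl} and~\ref{t:local}]
We have shown that $\mu$ is locally invariant at every point of $\Reg$. The last paragraph of the proof of Theorem~\ref{t:main} uses only this and the continuity of the flow, so it completes the proof of Theorem~\ref{t:local}. The first assertion of Theorem~\ref{t:gl} follows from Lemmas~\ref{l:basic} and~\ref{l:C1}, and the second from Theorem~\ref{t:local} and Lemma~\ref{l:conormal}.
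\end{proof}

\end{document}
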